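# Exact conditions for Doob's convergence and decomposition theorems for superhedging supermartingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bender, Ferrando, Gajewski and González proved a decomposition theorem and a convergence theorem for superhedging supermartingales, under sufficient conditions on the trajectory set. We give necessary and sufficient conditions for both. The decomposition criterion covers all trajectory sets. The convergence criterion covers all Souslin trajectory sets, including all complete, Borel and analytic ones. We also prove a convergence theorem with no hypothesis on the trajectory set. Finally, we give an explicit sequence whose almost everywhere summability is sufficient for convergence and whose square summability is necessary. Both exponents are optimal.

## 1. Setting and known results

We use the definitions of [1], in tree notation.

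A *trajectory set* $\mathcal S$ is a nonempty set of real sequences $S=(S_j)_{j\ge0}$ with a common initial value. A *node* is an initial segment $v=S|j=(S_0,\dots,S_j)$, and its time is $|v|=j$. We write $o$ for the root, $u\succeq v$ if $u$ extends $v$, and $[v]$ for the set of trajectories through $v$. For a set $\Lambda$ of nodes, $[\Lambda]=\bigcup_{v\in\Lambda}[v]$. The last increment of a node $w\ne o$ is $x(w)$.

A *process* is a function $f$ on nodes. Put $f_j(S)=f(S|j)$ and $\Delta_jf=f_{j+1}-f_j$. A *portfolio from $v$* is a real process on the nodes $u\succeq v$ with $X(w)=X(u)+h(u)x(w)$ for every child $w$ of $u$. It has *finite horizon* if $h$ vanishes after some fixed time. No measurability is assumed. Define

$$\bar\sigma_vg=\inf\Big\{\sum_{m\ge0}X^m(v):\ g\le\sum_{m\ge0}\liminf_jX^m_j\text{ on }[v]\Big\},$$

where $X^0$ has finite horizon and $X^m\ge0$ for $m\ge1$. For $g\ge 0$, define $\bar I_vg$ in the same way with $X^0=0$.

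Put $P_v(E)=\bar I_v1_E$. This is monotone and countably subadditive in $E$. A set is *null* if $P_o(E)=0$, and "a.e." refers to these null sets. A node $v$ is *live* if $[v]$ is not null.

The operator $\bar\sigma_v$ is monotone, $\bar\sigma_v0\le0$, and $\bar\sigma_v(c+\lambda g)=c+\lambda\bar\sigma_vg$ for $\lambda>0$. Changing $g$ on a set $N$ with $P_v(N)=0$ does not change $\bar\sigma_vg$.

Call $v$ *coherent* if $\bar\sigma_v0=0$. This is property $(L_v)$ of [1], and it implies $P_v(\mathcal S)=1$. At an incoherent node, $\bar\sigma_vg=-\infty$ for every bounded $g$.

A real process $f$ is a *supermartingale* if, for every $j$, we have $\bar\sigma_{S|j}f_{j+1}\le f_j(S)$ for a.e. $S$. We say that $\mathcal S$ has the **Doob property** if every nonnegative supermartingale converges in $\mathbb R$ a.e.

Given a sequence $\delta=(\delta_j)$, call $f$ **$\delta$-decomposable** if there are real processes $H$ and $A$, with $A$ nondecreasing and $A_0=0$, such that a.e.

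$$f_n=f_0+\sum_{j<n}H_j\Delta_jS-A_n+\sum_{j<n}\delta_j\qquad(n\ge0).$$

**Known results.** These use two hypotheses.

- **$(L)$-a.e.** The root is coherent, and a.e. trajectory meets only coherent nodes.
- **(H.1)** At a coherent node with increments of both signs, the increment of each incoherent child lies between the increments of two coherent children.

Bender, Ferrando, Gajewski and González [1] proved the following (Theorems 4.1 and 5.1 of the preprint; the corresponding journal theorems are 6.1 and 7.1).

1. Under $(L)$-a.e., the supermartingales are exactly the processes that are $\delta$-decomposable for every positive sequence $\delta$. They also show by example that $\delta=0$ can be impossible and that $(L)$-a.e. cannot simply be omitted.
2. Under $(L)$-a.e. and (H.1), the Doob property holds.

Bender and Ferrando [2] later proved optional stopping theorems and Dubins' inequality. Their main hypothesis is again $(L)$-a.e., supplemented in infinite time by a strict form of (H.1) called (P).

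Doob's convergence theorem also holds in game-theoretic probability [3, 4, 5]. There every situation is coherent, and one family of operators defines both supermartingales and null sets. The difficulty here is that $\bar\sigma$ defines supermartingales while $\bar I$ defines null sets.

## 2. New results

### The quantities in the criteria

A *fair step* at $v$ is a probability $\mu$ on at most two children of $v$ with mean increment zero. A *test process* is a $[0,\infty]$-valued process $Y$ with $\mu(Y)\le Y(v)$ for every node $v$ and every fair step $\mu$ at $v$. Let $\mathcal W$ be the set of $[0,1]$-valued test processes.

For a child $w$ of $v$, let

$$r(w)=\sup\{|x(w')|:\ w'\text{ is a child of }v,\ x(w')x(w)<0\},\qquad \sup\emptyset=0 .$$

Define $\hat r(w)$ likewise, using only coherent children $w'$. Put

$$q(w)=\frac{|x(w)|}{|x(w)|+r(w)},\qquad \hat q(w)=1-(\bar\sigma_v1_{[w]})_+ ,$$

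with $0/0=0$. Both lie in $[0,1]$. Under $(L)$-a.e., at live nodes, $\hat q$ is given by the formula for $q$ with $\hat r$ in place of $r$ (Lemma 4).

For $W\in\mathcal W$, put $d^W(w)=q(w)+W(v)-W(w)$. We will see that $d^W\ge0$. Along a trajectory, $q_j,\hat q_j,r_j,\hat r_j,d_j^W$ denote the values at $w=S|(j+1)$. Define

$$\begin{aligned}
Z&=\{S:\ S\text{ meets infinitely many incoherent nodes}\},\\
G_\alpha&=\Big\{S:\ \sum_j(\hat q_j-Cq_j)_+^\alpha<\infty\text{ for some }C>0\Big\},\\
\mathcal C(W)&=\Big\{S:\ \sum_j(\hat q_j-Cd^W_j)_+<\infty\text{ for some }C>0\Big\}.
\end{aligned}$$

The constant $C$ may depend on $S$. Note that $G_1=\mathcal C(0)$.

A *forecast* $\pi$ is a partial map that assigns to some nodes one of their children. A finite or infinite path *obeys* $\pi$ if each of its moves from a node $v\in\operatorname{dom}\pi$ goes to $\pi(v)$. Its *score* is the sum of $\hat q$ over those moves. Let $B^\pi$ be the set of trajectories that obey $\pi$ and have infinite score.

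A set of sequences is *complete* if it contains every sequence all of whose initial segments are initial segments of its members. This is trajectorial completeness in [1]. Call $\mathcal S$ *Souslin* if

$$\mathcal S=\bigcup_{\nu\in\mathbb N^{\mathbb N}}\ \bigcap_{k\ge1}\Phi_{\nu|k}$$

for complete sets $\Phi_s$ indexed by finite words $s$. Closed subsets of $\mathbb R^{\mathbb N_0}$ are complete. So the Souslin sets include all complete sets and all Borel or analytic sets [6].

### Convergence

**Theorem 1.** Let $\mathcal S$ be any trajectory set and $W\in\mathcal W$. Every nonnegative supermartingale converges in $\mathbb R$ a.e. on $\mathcal C(W)\setminus Z$. In particular, it converges a.e. on $G_1\setminus Z$.

**Theorem 2.** For a Souslin trajectory set, the following are equivalent.

- (a) The Doob property holds.
- (b) Every $[0,1]$-valued supermartingale converges a.e.
- (c) $Z$ is null, and $B^\pi$ is null for every forecast $\pi$.
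- (d) $Z$ is null, and there is $W\in\mathcal W$ such that a.e. trajectory lies in $\mathcal C(W)$.

The implications (d)⇒(a)⇒(b)⇒(c) hold for every trajectory set.

Thus, when $Z$ is null, either one function $W$ certifies the convergence of all nonnegative supermartingales, or one forecast refutes it.

**Theorem 3.**

- (i) If $Z$ is null and a.e. trajectory lies in $G_1$, the Doob property holds.
- (ii) If $\mathcal S$ is Souslin and has the Doob property, then $Z$ is null and a.e. trajectory lies in $G_2$.
- (iii) The exponent in (i) cannot be raised, and the exponent in (ii) cannot be lowered. This is so even for complete sets that satisfy $(L)$-a.e. and have at most four children per node.

Under $(L)$-a.e. and (H.1), $Z$ is null and $\hat r_j=r_j$ a.e., so $\hat q_j=q_j$ a.e. The convergence theorem of [1] is therefore the case of (i) in which $C=1$ and every term of the series is zero.

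**Corollary.**

- (i) Suppose $Z$ is null and, for a.e. $S$, there is $C$ with $r_j\le C(|\Delta_jS|+\hat r_j)$ for all large $j$. Then the Doob property holds.
- (ii) Suppose all nonzero values $|x(w)|$ lie in a compact subset of $(0,\infty)$. Then the Doob property holds if and only if $Z$ is null.
- (iii) Suppose $\mathcal S$ is Souslin, $(L)$-a.e. holds, and the hypothesis of (ii) is imposed only on live nodes $w$. Then the Doob property holds if and only if $\limsup_jr_j<\infty$ a.e.

### Decomposition

A live node is *two-sided* if it has live children with increments of both signs, and *one-sided* otherwise. Consider the following condition.

> **(D)** Every live node has only finitely many live incoherent children. If it has any, then it is one-sided and their increments are nonzero.

**Theorem 4.** Let $\mathcal S$ be any trajectory set.

- (i) Every supermartingale is $\delta$-decomposable for every positive sequence $\delta$ if and only if (D) holds.
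- (ii) Every supermartingale is $0$-decomposable if and only if (D) holds and, at each one-sided node, the nonzero increments of the live children are bounded away from zero.

Condition (D) is strictly weaker than $(L)$-a.e.; see Section 7.

## 3. Tools

Countable sums, positive multiples and minima of test processes are test processes. The supremum of $\mu(\{w\})$ over fair steps at the parent $v$ of $w$ is $1-q(w)$. Hence every test process satisfies

$$(1-q(w))\,Y(w)\le Y(v),\tag{1}$$

with $0\cdot\infty=0$. In particular, $d^W\ge0$ for $W\in\mathcal W$.

The move to $w$ is an *arbitrage move* if $q(w)=1$, that is, if $x(w)\ne0$ and no sibling has an increment of the opposite sign.

Lemma 1 is the standard one-period hedging argument. Lemmas 2 and 3 adapt the game-theoretic forms of the theorems of Ville, Lévy and Doob [3, 4]. We prove them because coherence is not assumed.

**Lemma 1.** Let $D$ be a set of children of $v$ with increments of both signs. Let $g:D\to(-\infty,\infty]$ and $c\in\mathbb R$. If $\mu(g)\le c$ for all fair steps carried by $D$, then $g\le c+hx$ on $D$ for some $h\in\mathbb R$.

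*Proof.* Each member of $D$ is charged by such a step, so $g$ is finite. For $x(w)>0>x(w')$, the hypothesis reads

$$\frac{g(w)-c}{x(w)}\le\frac{g(w')-c}{x(w')}.$$

Choose $h$ between the supremum of the left side and the infimum of the right side. For a child with zero increment, use the point mass. ∎

**Lemma 2.** $P_v(E)$ is the infimum of $Y(v)$ over test processes $Y$ such that every $S\in E\cap[v]$ has $Y_j(S)\ge1$ for some $j\ge|v|$. Moreover, $P_v$ vanishes on the set of trajectories that make an arbitrage move after $v$.

*Proof.* Start from $v$ with zero capital. Hold $+1$ at nodes whose increments are all $\ge0$, hold $-1$ at the other nodes whose increments are all $\le0$, and hold $0$ elsewhere. This portfolio is nondecreasing. Countably many copies of it pay $\infty$ after any arbitrage move, which proves the last assertion.

Suppose nonnegative portfolios $X^m$ cover $1_E$ on $[v]$. Put $Y=(1+\varepsilon)\sum_mX^m$ at nodes $\succeq v$, and $Y=\infty$ elsewhere. By Fatou's lemma for series, $Y$ qualifies.

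Conversely, let $Y$ qualify, with $Y(v)<\infty$. Start a portfolio with $X(v)=Y(v)$. At nodes with increments of both signs, use the position that Lemma 1 gives for $Y$. At other nodes hold $0$. Stop trading after an arbitrage move, or once $Y\ge1$.

By induction, $X\ge Y$ up to and including the stopping node, unless that node is reached by an arbitrage move. Such a move leaves $X$ unchanged. So $X\ge0$, and $\lim X_j\ge1$ on those trajectories of $E\cap[v]$ that make no arbitrage move after $v$. Hence $P_v(E)\le Y(v)$. ∎

**Lemma 3.**

- (a) For every $E$, the process $v\mapsto P_v(E)$ belongs to $\mathcal W$.
- (b) If a test process with $Y(o)<\infty$ is unbounded on every trajectory of $E$, then $E$ is null. If $E$ is null, some such process tends to $\infty$ on $E$.
- (c) $P_{S|j}(E)\to1$ for a.e. $S\in E$.
- (d) The set $N_0$ of trajectories that meet a non-live node is null. If $v$ is live, then $P_v$ vanishes on null sets, and every test process with $Y(o)<\infty$ is finite at $v$.
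- (e) Every test process with $Y(o)<\infty$ converges in $\mathbb R$ a.e.

*Proof.* (a) Clearly $P_v\le1$. If $Y$ qualifies in Lemma 2 at $v$ and $Y(v)<1$, then it qualifies at every child of $v$. So $\mu(P_\cdot(E))\le\mu(Y)\le Y(v)$ for every fair step $\mu$. Take the infimum over $Y$.

(b) For the first claim, apply Lemma 2 to $Y/k$. For the second, take covers of $1_E$ of cost at most $2^{-k}$, for $k\ge1$, and add all their portfolios. The sum tends to $\infty$ on $E$ by Fatou's lemma.

(c) Fix a rational $\theta\in(0,1)$. For each $v$ with $P_v(E)<\theta$, choose $Y^v$ as in Lemma 2, with $0<Y^v(v)<\theta$ and $Y^v\le1$.

Start with $Y(o)=1$. Keep $Y$ constant until such a node $v$ is reached. Then follow $Y(v)Y^v/Y^v(v)$ until $Y^v=1$, and repeat. This defines a test process. It is unbounded on every $S\in E$ with $P_{S|j}(E)<\theta$ infinitely often. Apply (b).

(d) Suppose $v$ is reached without an arbitrage move. By (1), there is $c_v<\infty$ with $Y(v)\le c_vY(o)$ for all test processes. By (a), $P_v$ then vanishes on null sets. This applies to every live node, by Lemma 2.

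Now let $S$ meet a non-live node $v$ and make no arbitrage move. Then $P_{S|j}(\mathcal S)=P_{S|j}([v])=0$ for $j\ge|v|$. By (c), such trajectories form a null set. Together with Lemma 2, this shows that $N_0$ is null.

(e) By (b), $Y$ is bounded along a.e. trajectory. For rationals $0<a<b$, let $E=\{\liminf Y_j<a<b<\limsup Y_j\}$. Lemma 2 gives $P_v(E)\le Y(v)/b$. So $P_{S|j}(E)<a/b$ infinitely often on $E$, and $E$ is null by (c). ∎

By (d), an inequality between processes holds a.e. exactly when it holds at all live nodes. This applies in particular to the supermartingale inequality.

Part (a) of the next lemma is a form of the finite maturity lemma of [1].

**Lemma 4.** Fix a node $v$.

- (a) Let $g$ be a real function of the children of $v$. Any portfolios that cover $g$ in the definition of $\bar\sigma_vg$ satisfy $g(w)\le\sum_mX^m(w)$ at every coherent child $w$. Hence $\mu(g)\le\bar\sigma_vg$ for every fair step carried by coherent children.
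- (b) If the child $w$ is incoherent, then $\bar\sigma_v1_{[w]}\le0$.
- (c) If the child $w$ is coherent, then $\hat q(w)\le |x(w)|/(|x(w)|+\hat r(w))$. Equality holds if $P_v$ vanishes on the union of the incoherent children. In particular, equality holds if $v$ is live and $(L)$-a.e. holds.

*Proof.* (a) Restrict the portfolios to $[w]$, where $g$ is constant, and use coherence. Then average, using $\mu(X^m)=X^m(v)$.

(b) Since $\bar\sigma_w1=-\infty$, we can cover $1$ on $[w]$ at total cost exactly zero. Hold these portfolios in cash at $v$ and outside $[w]$.

(c) The inequality follows from (a) with $g=1_{[w]}$. Equality is trivial if $x(w)=0$ or $\hat r(w)=\infty$. Otherwise assume by symmetry that $x(w)>0$. The one-period portfolio with values $(\hat r(w)+x(\cdot))/(\hat r(w)+x(w))$ dominates $1_{[w]}$ at all coherent children. Its cost is $\hat r(w)/(\hat r(w)+x(w))$, which gives the reverse inequality. ∎

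## 4. Proof of Theorem 1

At every live node $v$, a nonnegative supermartingale $F$ satisfies

$$\begin{aligned}
\mu(F)&\le F(v)&&\text{for all fair steps carried by coherent children},\\
(1-\hat q(w))F(w)&\le F(v)&&\text{for all children }w.
\end{aligned}\tag{2}$$

The first line is Lemma 4(a). The second follows from $F(w)1_{[w]}\le F_{|v|+1}$ on $[v]$.

**Step 1.** *Every $[0,1]$-valued process $F$ that satisfies (2) at live nodes converges a.e. on $\mathcal C(W)\setminus Z$.*

By (2), $F(w)-F(v)\le\hat q(w)$ when $v$ is live. Fix positive integers $C,K,m$, and put

$$A_n=\sum_{j<n}(\hat q_j-Cd_j^W)_+ .$$

Let $T$ be the set of live nodes $u$ such that $|u|\ge m$, $A(u)\le K$, and every node $u'\preceq u$ with $|u'|\ge m$ is coherent. Define

$$Y=\begin{cases}
2C+K+1&\text{at times before }m,\\
C+K-A+CW+F&\text{on }T,\\
0&\text{elsewhere.}
\end{cases}$$

We claim that $Y$ is a test process. Before time $m$ it takes its largest possible value. From time $m$ on, the children of a node outside $T$ are outside $T$. So it suffices to consider a fair step $\mu$ at a node $v\in T$.

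If all atoms of $\mu$ lie in $T$, then $\mu(Y)\le Y(v)$ follows from (2), from $W\in\mathcal W$, and from the monotonicity of $A$. If no atom lies in $T$, then $\mu(Y)=0$.

Otherwise exactly one atom $w$ lies in $T$. Evaluating $q,\hat q,d^W$ at $w$, we have

$$Y(w)-Y(v)\le-(\hat q-Cd^W)+C(q-d^W)+\hat q=Cq .$$

Since $Y(v)\ge C$,

$$\mu(Y)\le(1-q)\,(Y(v)+Cq)\le Y(v).$$

This proves the claim.

By Lemma 3(e), $Y$ and $W$ converge a.e. On trajectories that stay in $T$ from time $m$, the process $A$ converges too. Hence $F$ converges on a.e. such trajectory. Every trajectory in $\mathcal C(W)\setminus(Z\cup N_0)$ is of this kind for one of the countably many triples $(C,K,m)$.

**Step 2.** Let $f$ be a nonnegative supermartingale. Adding $1$, we may assume $f\ge1$. Each process $\min(1,f/k)$ satisfies (2). By Step 1, $f$ converges in $[1,\infty]$ a.e. on $\mathcal C(W)\setminus Z$.

To exclude the limit $\infty$, put $F(o)=1/2$ and, for a child $w$ of $v$,

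$$F(w)=\begin{cases}\min\{1,\ F(v)f(w)/f(v)\}&\text{if }F(v)<1,\\ 1/2&\text{if }F(v)=1.\end{cases}$$

This process satisfies (2). Wherever $f_j\to\infty$, it takes each of the values $1$ and $1/2$ infinitely often. Step 1 completes the proof. ∎

## 5. Proof of Theorem 2

Theorem 1 gives (d)⇒(a), and (a)⇒(b) is trivial.

### (b)⇒(c)

Put $f(o)=0$. Give all children of $v$ the value $1$ if $v$ is incoherent and $f(v)=0$, and the value $0$ otherwise. This is a supermartingale, and it diverges on $Z$. So $Z$ is null.

Given a forecast $\pi$, put $F(o)=1/2$ and continue as follows.

- If $F(v)=1$, give all children the value $1/2$.
- If $F(v)<1$ and $v\notin\operatorname{dom}\pi$, give all children the value $F(v)$.
- Otherwise give $w=\pi(v)$ the value $\min\{1,(1+\hat q(w))F(v)\}$, and give the other children the value $0$.

Since $(1-\hat q)(1+\hat q)\le1$, this is a supermartingale. On $B^\pi$ it takes each of the values $1$ and $1/2$ infinitely often. So $B^\pi$ is null.

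### (c)⇒(d)

The proof uses a value function in the style of gambling theory [7]. It handles the Souslin scheme as in the usual proof of Choquet's capacitability theorem [6].

For a finite word $s$, let $\mathcal S_s$ be the union of the sets $\bigcap_k\Phi_{\nu|k}$ over all $\nu$ extending $s$. Then

$$\mathcal S_\emptyset=\mathcal S,\qquad \mathcal S_s=\bigcup_n\mathcal S_{sn},\qquad \mathcal S_s\subseteq\Phi_s\quad(s\neq\emptyset).$$

**Step 1: a maximal $W$.** If $W^n\in\mathcal W$ and $W=\sum_{n\ge1}2^{-n}W^n$, then $d^W=\sum_n2^{-n}d^{W^n}$. All terms are nonnegative, so

$$\mathcal C(W)\supseteq\bigcup_n\mathcal C(W^n).\tag{3}$$

Hence, for each node $v$ and word $s$, the infimum of $P_v(\mathcal S_s\setminus\mathcal C(W))$ over $W\in\mathcal W$ is attained, say at $W^{v,s}$.

For each time $j$ and word $s$, define $W^{j,s}\in\mathcal W$ as follows. It equals $1$ before time $j$. For each $v$ with $|v|=j$, it equals $W^{v,s}$ on the nodes $\succeq v$. Membership in $\mathcal C(W)$ does not depend on finitely many terms of the series, so

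$$\mathcal C(W^{j,s})\cap[v]=\mathcal C(W^{v,s})\cap[v].$$

There are countably many pairs $(j,s)$. By (3), a single $W^*\in\mathcal W$ therefore attains all the infima at once.

Put $E_s=\mathcal S_s\setminus\mathcal C(W^*)$. Comparing $W^*$ with $(W+W^*)/2$ gives

$$P_v(E_s\setminus\mathcal C(W))=P_v(E_s)\qquad\text{for all }v,\ s\text{ and }W\in\mathcal W.\tag{4}$$

If $E_\emptyset$ is null, then (d) holds. Assume it is not. We will construct a forecast $\pi$ for which $B^\pi$ is not null.

**Step 2: a value function.** Let $\Gamma$ be a set of coherent nodes. For $t\in\mathbb R$, let $\Lambda(u,\pi,t)$ be the set of nodes $z\in\Gamma$ with $z\succeq u$ such that the path from $u$ to $z$ obeys $\pi$ and has score at least $t$. Put

$$U(u,t)=\sup_\pi P_u([\Lambda(u,\pi,t)]),\qquad W^\Gamma(u)=\int_0^1U(u,t)\,dt .$$

The function $U(u,\cdot)$ is nonincreasing and $[0,1]$-valued. By coherence, $U(u,t)=1$ if $u\in\Gamma$ and $t\le0$.

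Forecasts on the subtrees of different children of $u$ can be combined freely. If we make no forecast at $u$, Lemma 3(a) gives $U(u,t)\ge\mu(U(\cdot,t))$ for every fair step $\mu$ at $u$. So $W^\Gamma\in\mathcal W$.

If instead we forecast the child $w$ at $u$, Lemma 3(a) and (1) give

$$U(u,t)\ge(1-q(w))\,U(w,t-\hat q(w))\ge U(w,t-\hat q(w))-q(w).$$

Suppose that $w\in\Gamma$ and $U(w,\tfrac12)\le\theta<1$. Integrating over $t\in[0,1]$ yields

$$\begin{aligned}
d^{W^\Gamma}(w)&\ge\int_{-\hat q(w)}^{1-\hat q(w)}U(w,t)\,dt-\int_0^1U(w,t)\,dt\\
&=\int_{1-\hat q(w)}^1(1-U(w,t))\,dt\ \ge\ \frac{1-\theta}2\,\hat q(w).
\end{aligned}$$

Consequently, for every $\theta<1$:

$$\text{if }S|j\in\Gamma\text{ and }U(S|j,\tfrac12)\le\theta\text{ for all large }j,\text{ then }S\in\mathcal C(W^\Gamma).\tag{5}$$

**Step 3: the forecast.** Let $\theta_k=\exp(-2^{-k})$ for $k\ge0$. We construct antichains $\Lambda_k$ of live nodes. Each $v\in\Lambda_k$ carries a label $s(v)\in\mathbb N^k$ with

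$$P_v(E_{s(v)})>\theta_k.$$

By Lemma 3(c) and (d), there is a live node $v_0$ with $P_{v_0}(E_\emptyset)>\theta_0$. Put $\Lambda_0=\{v_0\}$.

Let $v\in\Lambda_k$ have label $s$. Apply Step 2 with

$$\Gamma=\{z:\ z\text{ is live and coherent, and }P_z(E_{sn})>\theta_{k+1}\text{ for some }n\}.$$

We have $E_s=\bigcup_nE_{sn}$, and $Z\cup N_0$ is null. By Lemma 3(c), a.e. trajectory of $E_s$ eventually stays in $\Gamma$.

Let $M_v$ be the set of minimal nodes $u\succeq v$ with $U(u,\frac12)>\theta_k$. By (5), the set $([v]\cap E_s)\setminus\mathcal C(W^\Gamma)$ is contained in $[M_v]$ up to a null set. By (4) and Lemma 3(d),

$$P_v([M_v])>\theta_k.\tag{6}$$

For each $u\in M_v$, choose a forecast $\pi_u$ such that the set $\Lambda^u$ of minimal elements of $\Lambda(u,\pi_u,\frac12)$ satisfies

$$P_u([\Lambda^u])>\theta_k.\tag{7}$$

Give each $z\in\Lambda^u$ a label $sn$ that witnesses $z\in\Gamma$. Let $\Lambda_{k+1}$ be the union of the sets $\Lambda^u$ over all $v\in\Lambda_k$ and $u\in M_v$. It is an antichain of live nodes, so the induction continues.

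Put $R_u=\{y:\ u\preceq y\prec z\text{ for some }z\in\Lambda^u\}$. These regions are pairwise disjoint. Indeed, within one stage the nodes $u$ are incomparable. Also, a node in a region of stage $k$ strictly precedes a member of the antichain $\Lambda_{k+1}$, whereas a node in a later region extends a member of it.

Define $\pi$ to agree with $\pi_u$ on each $R_u$, and to be undefined elsewhere.

**Step 4: $B^\pi$ is not null.** Any chain

$$v_0\preceq u_0\prec v_1\preceq u_1\prec\cdots,\qquad u_k\in M_{v_k},\quad v_{k+1}\in\Lambda^{u_k},$$

determines a real sequence $S$. We first show that $S\in B^\pi$.

The labels of the $v_k$ are the initial segments of some $\nu\in\mathbb N^{\mathbb N}$. For $l\ge k\ge1$, the set $[v_l]$ meets $E_{\nu|l}\subseteq\Phi_{\nu|k}$. Completeness gives $S\in\Phi_{\nu|k}$ for all $k$, so $S\in\mathcal S$.

The only regions that $S$ meets are the $R_{u_k}$, and it meets $R_{u_k}$ exactly between $u_k$ and $v_{k+1}$. There it obeys $\pi$ and scores at least $1/2$. Thus $S\in B^\pi$.

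Suppose $B^\pi$ were null. By Lemma 3(b) and (d), there is a test process $Y\ge1$ with $Y(v_0)<\infty$ and $Y_j\to\infty$ on $B^\pi$.

Suppose $Y(v)<\infty$ and $\Lambda$ is a set of nodes $\succeq v$ with $P_v([\Lambda])>\theta$. Then some $z\in\Lambda$ has $Y(z)<Y(v)/\theta$. Otherwise Lemma 2, applied to $\theta Y/Y(v)$, would give $P_v([\Lambda])\le\theta$.

By (6) and (7), we can therefore choose a chain with $Y(v_{k+1})\le\theta_k^{-2}Y(v_k)$. Then $Y(v_k)\le e^4Y(v_0)$ for all $k$, along a trajectory in $B^\pi$. This is impossible. So $B^\pi$ is not null, which contradicts (c). ∎

## 6. Proofs of Theorem 3 and the Corollary

### Theorem 3(i) and (ii)

Part (i) is Theorem 1 with $W=0$.

For (ii), take $W$ from Theorem 2(d) and put

$$Y_n=2W_n-W_n^2+\sum_{j<n}(\Delta_jW)^2 .$$

Then $Y\ge0$ and $\Delta_nY=2(1-W_n)\Delta_nW$, so $Y$ is a test process. By Lemma 3(b), $\sum_j(\Delta_jW)^2<\infty$ a.e. Finally,

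$$(\hat q_j-Cq_j)_+\le(\hat q_j-Cd^W_j)_++C|\Delta_jW|,$$

so a.e. trajectory lies in $G_2$.

### Theorem 3(iii)

Call a node *stopped* if all later increments are zero. A *trap* is a node with a single child, which has increment $-1$ and is stopped. Traps are incoherent. By Lemma 2, the trajectories through traps form a null set, and $P_v([w])=0$ when $w$ is a trap with parent $v$.

In both examples below, $S_0=0$, the root is *active*, and $\mathcal S$ is the set of all branches of the tree described. So $\mathcal S$ is complete.

In both examples, every non-trap node has a fair step carried by non-trap children. Such nodes are coherent. To see this, take a cover of $0$ with finite cost, and choose successive non-trap children along which $\sum_mX^m$ does not increase. Fatou's lemma on the resulting branch shows that the cost is nonnegative.

Hence $(L)$-a.e. holds, $Z=\emptyset$, and equality holds in Lemma 4(c). Eventually constant trajectories have $\hat q_j=0$ for large $j$, so they belong to every $G_\alpha$ and every $\mathcal C(W)$.

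**Example A: the exponent 1 cannot be raised.** Let $\eta_j=1/(j+2)$. An active node at time $j$ has three children:

- an active child with increment $\eta_j$;
- a stopped child with increment $-1$;
- a trap with increment $-(j+2)$.

On the up move,

$$\hat q_j=\frac{\eta_j}{1+\eta_j},\qquad q_j=\frac{\eta_j}{j+2+\eta_j}.\tag{8}$$

The only trajectory that is not eventually constant is the one that always moves up; call it $S^*$. By (8), $G_\alpha=\mathcal S$ for every $\alpha>1$.

Along $S^*$ we have $\prod_j(1-q_j)>0$. By (1), every test process with finite initial value is bounded on $S^*$. So $\{S^*\}$ is not null, by Lemma 3(b).

Forecasting the up move at every active node gives $B^\pi=\{S^*\}$, because $\sum_j\hat q_j=\infty$ on $S^*$. By Theorem 2, the Doob property fails.

**Example B: the exponent 2 cannot be lowered.** Let $\eta_j=c/(\sqrt{j+2}\,\log(j+2))$, with $c>0$ so small that $\sum_j\eta_j^2\le1/4$. An active node at time $j$ has four children:

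- two children with increments $\pm\eta_j$, each active if $|S_{j+1}|<1$ and stopped otherwise;
- a stopped child with increment $-1$;
- a trap with increment $-(j+2)$.

Up moves satisfy (8). Moves by $-\eta_j$ have $q_j=\hat q_j=1/2$.

All prices are at most $3/2$, so $W_j=\min\{1,(2-S_j)/4\}$ belongs to $\mathcal W$. Let $E$ be the set of trajectories that remain active forever. On $E$ we have $d_j^W=q_j+\Delta_jS/4$, so $\hat q_j\le4d^W_j$ for both kinds of move. Thus $\mathcal C(W)=\mathcal S$, and the Doob property holds.

Now choose the signs in $\pm\eta_j$ by independent fair coin tosses, and let $\mathbb P$ be the law of the resulting trajectory. Test processes with finite initial value are ordinary nonnegative supermartingales under $\mathbb P$. By Lemma 3(b), null sets are therefore $\mathbb P$-null. Kolmogorov's maximal inequality gives $\mathbb P(E)\ge3/4$.

Fix $0<\alpha<2$. Since $\sum_j\eta_j^\alpha=\infty$, the sum of $\eta_j^\alpha$ over the positive tosses diverges almost surely. By (8), for every $C$ we have $(\hat q_j-Cq_j)/\eta_j\to1$ along up moves. Hence $\mathbb P(E\setminus G_\alpha)\ge3/4$, and $\mathcal S\setminus G_\alpha$ is not null. ∎

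### The Corollary

(i) By Lemma 4(c), a.e. trajectory has $\hat q_j\le(C+1)q_j$ for large $j$. Apply Theorem 3(i).

(ii) The bound in (i) is automatic, since $r_j=0$ on zero moves. Nullity of $Z$ is necessary by (a)⇒(c) of Theorem 2.

(iii) Sufficiency follows from (i). For necessity, let the nonzero values of $|x|$ at live nodes lie in $[a,b]$, with $a>0$.

Let $w$ be live, and let $w'$ be a coherent sibling with an increment of the opposite sign. Then $w'$ is reached without an arbitrage move, and $P_{w'}([w'])=1$. So $w'$ is live, by the proof of Lemma 3(d). Thus $\hat r(w)\le b$, and Lemma 4(c) gives $\hat q(w)\ge a/(a+b)$ whenever $x(w)\ne0$.

By Theorem 3(ii), a.e. trajectory has $(\hat q_j-Cq_j)_+\to0$ for some $C$. Along its nonzero moves, $q_j$ is then eventually bounded away from zero. Hence $\limsup_jr_j<\infty$. ∎

## 7. Proof of Theorem 4

A real process $f$ is $\delta$-decomposable if and only if, at each live node $v$, there is $h\in\mathbb R$ with

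$$f(w)\le f(v)+\delta_{|v|}+hx(w)\qquad\text{for all live children }w.\tag{9}$$

Necessity of (9) is clear. For sufficiency, let the increment of $A$ be the slack in (9) at live nodes, and zero at other nodes. The decomposition then holds outside $N_0$, a null set that depends on neither $f$ nor $\delta$.

Also, (9) implies $\bar\sigma_vf_{|v|+1}\le f(v)+\delta_{|v|}$. So on any trajectory set, a process that is $\delta$-decomposable for all positive $\delta$ is a supermartingale.

**Sufficiency.** Assume (D). Let $f$ be a supermartingale and $v$ a live node.

If $v$ is two-sided, all its live children are coherent. Lemmas 4(a) and 1 give (9) with $\delta_{|v|}=0$.

Let $v$ be one-sided. By symmetry, assume its live increments are $\ge0$. A live child $w$ with zero increment is coherent, so $f(w)\le f(v)$ by Lemma 4(a). If there is no other live child, we are done.

Otherwise some live child has a positive increment. The move to it is not an arbitrage move, so $v$ has increments of both signs. Hence there is a constant $c$ such that every nonnegative portfolio from $v$ satisfies $|h(v)|\le cX(v)$.

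Cover $f_{|v|+1}$ on $[v]$ at cost below $f(v)+\delta_{|v|}$. As in the aggregation lemma of [1], the sum $h=\sum_mh^m(v)$ of the positions converges. By Lemma 4(a), the inequality in (9) holds at all coherent children. The remaining live children are finitely many and have positive increments, so increasing $h$ covers them too. This proves sufficiency in (i).

If the positive live increments are at least $\varepsilon>0$, increasing $h$ by a further $\delta_{|v|}/\varepsilon$ removes the error term. This proves sufficiency in (ii).

**Necessity.** Assume every supermartingale is $\delta$-decomposable for all positive $\delta$.

Let $v$ be live, and let $g\ge0$ be a real function of its children with $\bar\sigma_vg\le0$. Consider the process that equals $g(w)$ on all nodes extending a child $w$ of $v$, and $0$ elsewhere. It is a supermartingale. Hence:

$$\text{for every }\varepsilon>0\text{ there is }h\text{ with }g\le\varepsilon+hx\text{ on the live children of }v.\tag{10}$$

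Let $w$ be a live incoherent child of $v$. By Lemma 4(b), (10) applies to $g=1_{[w]}$. So no fair step carried by live children charges $w$. It follows that $x(w)\ne0$ and that $v$ is one-sided.

Since $\bar\sigma_w1=-\infty$, we may also apply (10) at $w$, with $g=1$ and $\varepsilon=1/2$. After rescaling, we obtain $h_w$ with $h_wx\ge1$ on all live children of $w$.

Suppose $v$ had infinitely many live incoherent children, and choose distinct ones $w_1,w_2,\dots$. Put $g(w_n)=n(1+|x(w_n)|)$, and $g=0$ on the other children. Start from $v$ with zero capital, hold $g(w_n)h_{w_n}$ at $w_n$, and hold nothing elsewhere. This portfolio has finite horizon and dominates $g$ outside $N_0$. Thus $\bar\sigma_vg\le0$. But $g$ violates (10). This proves (D).

Finally, assume every supermartingale is $0$-decomposable. Then (D) holds, and (10) holds with $\varepsilon=0$. At a one-sided node, $|x|$ is linear on the live children. For every $\varepsilon>0$,

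$$\sqrt{|x|}\le\varepsilon+\frac{|x|}{4\varepsilon},$$

so $\bar\sigma_v\sqrt{|x|}\le0$. Hence $\sqrt{|x|}\le hx$ on the live children for some $h$. This forces their nonzero increments to be bounded away from zero. ∎

**(D) is strictly weaker than $(L)$-a.e.** Under $(L)$-a.e. there are no live incoherent nodes, so (D) holds.

For the converse, give the root three children: a stopped child with increment $0$, a trap with increment $-1$, and a child $w$ with increment $1$. Give $w$ a stopped child with increment $1$ and a trap with increment $-1$.

Along the trajectory $(0,1,2,2,\dots)$ we have $\prod_j(1-q_j)=1/4$. So $w$ is live, by (1) and Lemma 3(b). It is incoherent, because buying one share at $w$ gains $1$ a.e. Thus $(L)$-a.e. fails. The root is one-sided, so (D) holds, and by Theorem 4(ii) every supermartingale is even $0$-decomposable.
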